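\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide}
\newcommand\U{\mathbb D}
\newcommand\V{\mathcal V}
\newcommand\B{\mathcal B}
\newcommand\K{\mathcal K}
\newcommand\cN{\mathcal N}
\newcommand\dbar{\overline\partial}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Density theorems with unbounded multiplicities]{Density Theorems for Multiple Sampling and Interpolation in Bergman Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the sampling and the interpolating divisors of the weighted Bergman spaces $\mathcal A^p_\alpha$, $0<p\le\infty$, with no restriction on the multiplicities. This closes the gap between the necessary and the sufficient conditions of Aadi, Cruz, Hartmann and Kellay.
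\end{abstract}

\section{Introduction}

Seip \cite{Sei} described the sampling and the interpolating sequences of the Bergman space by two uniform densities; see \cite{HKZ,DS} for general exponents and \cite{BO} for general weights. Densities remain effective for bounded multiplicities, as shown by Brekke and Seip \cite{BS} in the Fock space, and by Krosky and Schuster \cite{KS} for interpolation in Bergman spaces. Luecking's interpolation schemes \cite{L4} also allow clusters of points, but the cardinalities of the clusters stay bounded.

Unbounded multiplicities are understood in the Hardy space through the generalized Carleson condition \cite{V}. In the Fock and Bergman spaces they make the usual upper density infinite. Borichev, Hartmann, Kellay and Massaneda \cite{BHKM} therefore worked in the Fock space with covering and separation conditions. Their approach was carried over to Bergman spaces by Aadi, Cruz, Hartmann and Kellay \cite{ACHK}, and to polynomials by Cruz, Massaneda and Ortega-Cerd\`a \cite{CMO}. In each case a gap remains between the necessary and the sufficient conditions, and to our knowledge the results of \cite{ACHK} are the best available for Bergman spaces. We show here that suitably defined densities give complete characterizations.

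Let $dA$ be normalized area measure on the unit disk $\U$, and put
\[
\sigma(z)=1-|z|^2,\qquad \varphi_\lambda(z)=\frac{\lambda-z}{1-\bar\lambda z},\qquad \rho(\lambda,z)=|\varphi_\lambda(z)|.
\]
The exponent $0<p\le\infty$ is fixed throughout. For $\kappa>0$ and $g$ measurable let
\[
\|g\|_\kappa=\|\sigma^\kappa g\|_{L^p(dA/\sigma)},
\]
and let $\B_\kappa$ be the space of holomorphic $f$ with $\|f\|_\kappa<\infty$. This is the Bergman space $\mathcal A^p_\alpha$, in the notation of \cite{ACHK}, with
\[
\kappa=\frac{\alpha+1}p\quad(p<\infty,\ \alpha>-1),\qquad \kappa=\frac\alpha2\quad(p=\infty,\ \alpha>0).
\]

A \emph{divisor} $X=\{(\lambda,m_\lambda)\}_{\lambda\in\Lambda}$ is a countable set $\Lambda\subset\U$ together with integers $m_\lambda\ge1$. We set
\[
b_\lambda=\varphi_\lambda^{m_\lambda},\qquad q_\lambda=\log\frac1{|b_\lambda|},
\]
and write $f\equiv_\lambda g$ when $f-g$ vanishes to order at least $m_\lambda$ at $\lambda$. The quotient norms are
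\[
[f]_{\kappa,\lambda}=\inf\{\|g\|_\kappa: g\in\B_\kappa,\ g\equiv_\lambda f\},\qquad [f]_{\kappa,X}=\big\|([f]_{\kappa,\lambda})_{\lambda\in\Lambda}\big\|_{\ell^p}.
\]

\begin{definition}
$X$ is \emph{sampling} for $\B_\kappa$ if $[f]_{\kappa,X}\asymp\|f\|_\kappa$ for $f\in\B_\kappa$. It is \emph{interpolating} for $\B_\kappa$ if, whenever $g_\lambda\in\B_\kappa$ and $(\|g_\lambda\|_\kappa)\in\ell^p$, there is $f\in\B_\kappa$ with $f\equiv_\lambda g_\lambda$ for all $\lambda\in\Lambda$.
\end{definition}

For $p=2$ and $p=\infty$ these are the notions of \cite{ACHK}. The geometry of $X$ is described by the disks
\[
D_\lambda(a)=\Big\{z:\rho(\lambda,z)<\sqrt{\tfrac{m_\lambda}{m_\lambda+a}}\Big\},\qquad a>0.
\]
We call $D_\lambda(2\kappa)$ the \emph{critical disks}. For $p=2$ we have $2\kappa=\alpha+1$.

\begin{definition}
$X$ has \emph{finite overlap} if $\sum_\lambda\one_{D_\lambda(a)}$ is bounded; by Lemma \ref{geom} the choice of $a$ does not matter. A set $Y\subset\Lambda$ is \emph{$\delta$-separated}, $0<\delta<1$, if the disks $\{|b_\lambda|<\delta\}$, $\lambda\in Y$, are pairwise disjoint. $X$ is \emph{separated} if $\Lambda$ is $\delta$-separated for some $\delta$.
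\end{definition}

\begin{definition}
For $z\in\U$ and $0<t<1$ let
\[
n^+(z,t)=\sum_{t<q_\lambda(z)\le1}q_\lambda(z),\qquad n_\delta(z,t)=\sup_Y\sum_{\lambda\in Y,\ q_\lambda(z)>t}q_\lambda(z),
\]
where $Y$ runs over the $\delta$-separated subsets of $\Lambda$. The \emph{upper} and \emph{lower densities} of $X$ are
\[
D^+(X)=\limsup_{t\to0}\ \sup_{z\in\U}\frac{n^+(z,t)}{\log(1/t)},\qquad D^-(X)=\liminf_{t\to0}\ \sup_{\delta>0}\ \inf_{z\in\U}\frac{n_\delta(z,t)}{\log(1/t)}.
\]
\end{definition}

If $X$ is separated, $n_\delta(z,t)$ is simply $\sum_{q_\lambda(z)>t}q_\lambda(z)$ for small $\delta$. The two densities are then essentially Seip's formulas with $\varphi_\lambda$ replaced by $\varphi_\lambda^{m_\lambda}$, both in the summands \emph{and in the range of summation}. Our main results hold for all $0<p\le\infty$, all $\kappa>0$ and all divisors.

\begin{theorem}\label{Samp}
\textup{(a)} If $X$ is sampling for $\B_\kappa$, then $D^-(X)>\kappa$, and $X$ has finite overlap when $p<\infty$.

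\textup{(b)} Conversely, if $D^-(X)>\kappa$, then $\|f\|_\kappa\lesssim[f]_{\kappa,X}$ for $f\in\B_\kappa$. If moreover $p=\infty$ or $X$ has finite overlap, then $X$ is sampling for $\B_\kappa$.
\end{theorem}

For simple points, Seip's condition is the existence of one separated subsequence of large lower density. Example \ref{ex} shows that this formulation fails for unbounded multiplicities. That is why $Y$ may depend on $z$ in the definition of $n_\delta$.

\begin{theorem}\label{Int}
\textup{(a)} If $X$ is interpolating for $\B_\kappa$, then $X$ is separated and $D^+(X)<\kappa$.

\textup{(b)} Conversely, if $X$ is separated and $D^+(X)<\kappa$, then $X$ is interpolating for $\B_\kappa$.
\end{theorem}

Let us compare with \cite[Theorems 1.4 and 1.5]{ACHK}, where $p=2$ (the case $p=\infty$ is treated there in a similar way). The sufficient condition for sampling is finite overlap, together with covering up to a compact set by the disks of radii $\sqrt{(m_\lambda-C)/(m_\lambda+\alpha+1)}$, where $C>1$ depends on the overlap. The sufficient condition for interpolation is disjointness of the disks of radii $\sqrt{(m_\lambda+C)/(m_\lambda+\alpha+1)}$ for some $C>(1-e^{-1})(\alpha+1)$. In the necessary conditions the signs in front of the constants are reversed. It is suggested in \cite{ACHK} that $C$ cannot be taken small in the sufficient conditions. In fact one can take $C=0$ in both.

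\begin{theorem}\label{Crit}
\textup{(a)} If the critical disks cover $\U$ up to a compact set, then $D^-(X)>\kappa$. Hence only the zero function of $\B_\kappa$ vanishes on $X$, and $X$ is sampling if $p=\infty$ or $X$ has finite overlap.

\textup{(b)} If the critical disks are pairwise disjoint, then $X$ is interpolating for $\B_\kappa$.
\end{theorem}

Part (a) also improves the uniqueness result \cite[Theorem 1.6]{ACHK}, which needs $\alpha>0$ and a covering by the smaller disks $D_\lambda(\alpha+2+\eps)$.

Section 2 contains a Jensen type inequality that needs no separation. Theorems \ref{Samp} and \ref{Int} are proved in Section 3, and Theorem \ref{Crit} in Section 4.

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for a two-sided estimate. Constants may depend on $p$ and $\kappa$, but never on an individual point or multiplicity. Hyperbolic distance means $\log\frac{1+\rho}{1-\rho}$, and $B(z,R)$ is the corresponding disk. Its measure for $d\V=\sigma^{-2}dA$ is $\sinh^2(R/2)$.

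\section{Zeros and a Jensen type inequality}

For $a\in\U$ let $k_a(z)=\sigma(a)(1-\bar az)^{-2}$. The map $T_a^\kappa g=k_a^{\kappa+1/p}\,g\circ\varphi_a$ is an involutive isometry for $\|\cdot\|_\kappa$. Consequently all the notions above, with their constants, are M\"obius invariant, and we may move any given point to the origin.

Put $\Omega_\lambda(L)=\{q_\lambda>L\}$. This is the hyperbolic disk with center $\lambda$ and radius $\log\coth(L/2m_\lambda)$, which is at least $c_L:=\log\coth(L/2)$. Since $\log(1+a)\le m\log(1+a/m)\le a$,
\begin{equation}\label{incl}
\Omega_\lambda(a/2)\subset D_\lambda(a)\subset\Omega_\lambda\big(\tfrac12\log(1+a)\big).
\end{equation}

\begin{lemma}\label{geom}
\textup{(a)} For $0<t<L$, the hyperbolic distance between $\partial\Omega_\lambda(t)$ and $\partial\Omega_\lambda(L)$ lies between $\log\frac{\tanh(L/2)}{\tanh(t/2)}$ and $\log\frac Lt$. In particular, $q_\lambda(0)\le t$ implies $1-|z|\le C_Lt$ on $\Omega_\lambda(L)$.

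\textup{(b)} If the disks $\Omega_\lambda(L)$ have bounded overlap for one $L$, then
\[
\#\{\lambda:q_\lambda(z)>t\}\le C/t,\qquad z\in\U,\ 0<t\le1.
\]
In particular they have bounded overlap for every $L$, and separated divisors have finite overlap.

\textup{(c)} We have $q_\lambda(w)\le q_\lambda(0)|w-\lambda|^{-2}$, and for $1/2\le r<1$,
\begin{equation}\label{mean}
\frac1{2\pi}\int_{-\pi}^{\pi}q_\lambda(re^{i\theta})^{2/3}\,d\theta\lesssim q_\lambda(0)^{2/3}(1-r)^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
(a) The distance is $\log(\tanh Lx/\tanh tx)$ with $x=1/(2m_\lambda)\in(0,1/2]$. This decreases in $x$, because $y/\sinh y$ decreases.

(b) We may assume $t<L$. By (a), if $q_\lambda(z)>t$, then $\Omega_\lambda(L)$ contains a disk of radius $c_L$ lying in $B(z,\log(L/t)+2c_L)$. The latter disk has $\V$-measure $O(1/t)$.

(c) From $\log(1/\rho)\le(1-\rho^2)/(2\rho)$ and $m_\lambda\sigma(\lambda)\le2q_\lambda(0)$ we get
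\[
q_\lambda(w)\le\frac{q_\lambda(0)\,\sigma(w)}{|w-\lambda|\,|1-\bar\lambda w|},
\]
and the first claim follows. For $\lambda>0$ and $w=re^{i\theta}$, the denominator is $\gtrsim|\theta|(|\theta|+1-r)$. Integration gives \eqref{mean}.
\end{proof}

The next lemma is an $L^p$ counterpart of the redistribution of mass in \cite{BHKM} and \cite[Lemma 2.1]{ACHK}; compare also Luecking's division inequality \cite{L1}. Since its constant is $1$, it can be iterated.

\begin{lemma}\label{div}
There is $A=A(p,\kappa)$ such that for every subharmonic $U$ on $\U$ and every pair $(\lambda,m_\lambda)$,
\[
\big\|e^{U-Aq_\lambda^{2/3}}\big\|_\kappa\le\big\|e^{U-q_\lambda}\big\|_\kappa.
\]
\end{lemma}

\begin{proof}
As $\log|k_\lambda|$ is harmonic, we may assume $\lambda=0$. Write $m=m_\lambda$ and $q=q(r)=m\log(1/r)$.

Let $p<\infty$ and $d\nu=2r(1-r^2)^{p\kappa-1}dr$. The mean $M(r)$ of $e^{pU}$ on $|z|=r$ is nondecreasing. The function $H=e^{-pAq^{2/3}}-e^{-pq}$ is positive for $r<r_0$ and negative for $r>r_0$, where $q(r_0)=A^3$. So $MH\le M(r_0)H$, and it suffices to have $\int H\,d\nu\le0$. In the variable $x=q(r)$,
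\[
m^{p\kappa}d\nu=2\big(m(1-e^{-2x/m})\big)^{p\kappa-1}e^{-2x/m}dx,\qquad \frac{2x}{1+2x}\le m(1-e^{-2x/m})\le2x.
\]
Uniformly in $m$, this density is $\lesssim x^{p\kappa-1}(1+x)$ on $(0,\infty)$ and $\gtrsim x^{p\kappa-1}$ on $(0,1)$. By dominated convergence, $\int H\,d\nu\le0$ for all $m$ once $A$ is large.

Let $p=\infty$. Choose $A\ge1$ with $x^\kappa e^{-Ax^{2/3}}\le e^{-1}$ for $x\ge1$. Where $q\le1$ the inequality holds pointwise. Where $q(r)\ge1$, put $r_1=e^{-1/m}$ and let $M(r)$ be the maximum of $e^U$ on $|z|=r$. Then $M(r)\le M(r_1)$ and $\sigma(r)\le q(r)\sigma(r_1)$. Hence $M(r)e^{-Aq^{2/3}}\sigma(r)^\kappa\le M(r_1)e^{-1}\sigma(r_1)^\kappa\le\|e^{U-q}\|_\kappa$.
\end{proof}

\begin{proposition}\label{Jensen}
Let $0<\eps<1$ and $0<t\le1$, and let $Y\subset\Lambda$ be finite, with $q_\lambda(0)\ge t$ on $Y$. If $f\in\B_\kappa$ and $f\equiv_\lambda0$ for $\lambda\in Y$, then
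\[
|f(0)|\le C_\eps\,t^{-\kappa}\exp\Big(-(1-\eps)\sum_{\lambda\in Y}q_\lambda(0)\Big)\|f\|_\kappa,
\]
where $C_\eps$ depends only on $\eps$, $p$ and $\kappa$.
\end{proposition}

\begin{proof}
Assume $f(0)\ne0$, and let $n=\sum_Yq_\lambda(0)$ and $b=\prod_Yb_\lambda$. Each $-q_\lambda^{2/3}$ is subharmonic. Applying Lemma \ref{div} to the points of $Y$ one after another, we find that
\[
G=|f/b|\exp\Big(-A\sum_Yq_\lambda^{2/3}\Big)
\]
satisfies $\|G\|_\kappa\le\|f\|_\kappa$. Since $\log G$ is subharmonic, the $L^p$ means of $G$ on $|z|=r$ increase with $r$, so they are $\lesssim(1-r)^{-\kappa}\|f\|_\kappa$. Take $1-r=\eta t$ with $\eta\le1/2$. The sub-mean value property of $\log|f/b|$, the concavity of the logarithm and \eqref{mean} give
\[
\log|f(0)|+n\le\log\|f\|_\kappa+\kappa\log\frac1{\eta t}+C+C\eta^{1/3}n.
\]
It remains to choose $\eta$ with $C\eta^{1/3}\le\eps$.
\end{proof}

In particular,
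\begin{equation}\label{one}
|f(0)|\lesssim|b_\lambda(0)|^{1/2}\|f\|_\kappa\qquad\text{if } f\equiv_\lambda0\text{ and }q_\lambda(0)\ge1.
\end{equation}

\section{Sampling and interpolation in $\mathcal A^p_\alpha$}

\subsection{Local $L^p$-estimates}

The constants in Lemmas \ref{kernel}--\ref{local} are locally uniform in $\kappa$. We use the standard estimate \cite[Theorem 1.7]{HKZ}
\begin{equation}\label{FR}
\int_\U\frac{\sigma(w)^s\,dA(w)}{|1-\bar wz|^{s+2+c}}\lesssim\sigma(z)^{-c},\qquad s>-1,\ c>0.
\end{equation}

Fix a Borel partition $(Q_k)$ of $\U$ with $B(w_k,1/4)\subset Q_k\subset B(w_k,1)$, and put $g^*=\sum_k\one_{Q_k}\sup_{Q_k}|g|$. Suppose that $f$ is holomorphic, that $\log W$ is Lipschitz for the hyperbolic metric, and that $E'$ is a hyperbolic neighborhood of fixed width of $E\subset\U$. Then the sub-mean value property gives
\begin{equation}\label{star}
\|(\one_EWf)^*\|_\kappa\lesssim\|\one_{E'}Wf\|_\kappa.
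\end{equation}

\begin{lemma}\label{kernel}
If $N$ is large enough in terms of $p$ and $\kappa$, then
\[
\K g(z):=\int_\U\frac{\sigma(w)^N|g(w)|}{|1-\bar wz|^{N+2}\rho(z,w)}\,dA(w)\quad\text{satisfies}\quad\|\K g\|_\kappa\lesssim\|g^*\|_\kappa.
\]
\end{lemma}

\begin{proof}
Since $\int_{Q_k}\rho(z,w)^{-1}dA(w)\lesssim\sigma(w_k)^2$, we have
\[
\K g(z)\lesssim\sum_k\Big(\frac{\sigma(w_k)}{|1-\bar w_kz|}\Big)^{N+2}\sup_{Q_k}|g|.
\]
For $p\le1$, take $p$-th powers termwise and integrate using \eqref{FR}. For $p=\infty$, compare the sum with \eqref{FR} for $s=N-\kappa$ and $c=\kappa$. The remaining cases follow from the Riesz--Thorin theorem.
\end{proof}

The following solution of the $\dbar$-equation uses the method of Luecking \cite{L1,L3}; see also \cite{OC}.

\begin{lemma}\label{dbar}
Let $v$ be real and continuous, with $0\le\sigma^2\Delta v\le M$ in the sense of distributions. If $\|(\sigma e^{-v}g)^*\|_\kappa<\infty$, then $\dbar u=g$ has a solution with
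\[
\|e^{-v}u\|_\kappa\le C_M\|(\sigma e^{-v}g)^*\|_\kappa.
\]
\end{lemma}

\begin{proof}
We first find holomorphic functions $H_k$ with $\operatorname{Re}H_k\le v+CM$ on $\U$ and $v\le\operatorname{Re}H_k+CM$ on $Q_k$. By invariance we may assume $w_k=0$, so that $Q_k\subset\{|z|\le1/2\}$. Put
\[
E(z,a)=\Big(\log|\varphi_a(z)|+\frac{1-|\varphi_a(z)|^2}2\Big)+\frac{|z|^2\sigma(a)^2}{2|1-\bar az|^2}=\log|\varphi_a(z)|+\frac{\sigma(a)}2\operatorname{Re}\frac{1+\bar az}{1-\bar az}.
\]
The expression in parentheses is $\V$-integrable in $a$, with $L^1$ norm independent of $z$. The term following it is nonnegative, and its $\V$-integral is bounded for $|z|\le1/2$. Hence $U(z)=\frac12\int E(z,a)\Delta v(a)\,dA(a)$ satisfies $U\ge-CM$ on $\U$ and $U\le CM$ on $Q_k$. The second formula for $E$ shows that $v-U$ is harmonic. We take $\operatorname{Re}H_k=v-U$.

Now define
\[
u(z)=\sum_k\int_{Q_k}e^{H_k(z)-H_k(w)}\Big(\frac{\sigma(w)}{1-\bar wz}\Big)^{N+1}\frac{g(w)}{z-w}\,dA(w).
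\]
For large $N$ the series converges locally uniformly. The $k$-th term solves $\dbar u_k=\one_{Q_k}g$. Finally $e^{-v}|u|\le C_M\K(\sigma e^{-v}g)$, and Lemma \ref{kernel} applies.
\end{proof}

Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. We have
\begin{equation}\label{grad}
\sigma|\nabla q_\lambda|=2m_\lambda\sinh(q_\lambda/m_\lambda)\le2\sinh q_\lambda,
\end{equation}
so $\sigma|\dbar\chi(q_\lambda-L)|\le C_L$.

\begin{lemma}\label{local}
For $f$ holomorphic in $\U$, $[f]_{\kappa,\lambda}\lesssim\|\one_{\Omega_\lambda(1)}f\|_\kappa$.
\end{lemma}

\begin{proof}
Let $\chi_\lambda=\chi(q_\lambda-1)$. Then $\dbar\chi_\lambda$ is supported in $\{2\le q_\lambda\le3\}$, where $|b_\lambda|\ge e^{-3}$. By Lemma \ref{geom}(a), a neighborhood of fixed width of this set lies in $\Omega_\lambda(1)$. Lemma \ref{dbar} with $v=0$, together with \eqref{star}, gives a solution of $\dbar u=f\dbar\chi_\lambda/b_\lambda$ with $\|u\|_\kappa\lesssim\|\one_{\Omega_\lambda(1)}f\|_\kappa$. The function $g=\chi_\lambda f-b_\lambda u$ is holomorphic and obeys the same bound. Since $u$ is holomorphic near $\lambda$, we have $g\equiv_\lambda f$.
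\end{proof}

For $p=2$ the next statement is in \cite{ACHK}.

\begin{lemma}\label{Carl}
Let $p<\infty$. Then $[f]_{\kappa,X}\lesssim\|f\|_\kappa$ on $\B_\kappa$ if and only if $X$ has finite overlap.
\end{lemma}

\begin{proof}
Sufficiency follows from Lemmas \ref{local} and \ref{geom}(b). Conversely, if $q_\lambda(0)>L\ge1$ and $g\equiv_\lambda1$, then \eqref{one} gives
\[
1\le|g(0)|+|1-g(0)|\lesssim\|g\|_\kappa+e^{-L/2}.
\]
For $L$ large this yields $[1]_{\kappa,\lambda}\gtrsim1$. Testing the inequality on $f=1$ thus bounds the number of disks $\Omega_\lambda(L)$ containing $0$. By invariance the same bound holds at every point.
\end{proof}

\subsection{Changing the weight}

The strict inequalities in Theorems \ref{Samp} and \ref{Int} come from the following stability property. For simple points it is known, see \cite{Sei,JMT}. Our proof keeps the points fixed and compares two approximations of multiplication by $\sigma^\eps$.

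\begin{proposition}\label{stab}
Assume that $p=\infty$ or that $X$ has finite overlap. If $X$ is sampling (respectively interpolating) for $\B_\kappa$, then it is sampling (respectively interpolating) for $\B_{\kappa_1}$ for all $\kappa_1$ close enough to $\kappa$.
\end{proposition}

\begin{proof}
Let $\eta=\kappa/4$, let $|\kappa_i-\kappa|\le\eta/4$ for $i=1,2$, and put $\eps=\kappa_1-\kappa_2$. The constants below do not depend on $\kappa_1,\kappa_2$. With $N$ large and fixed, define on $\B_{\kappa_1}$
\[
Pf(z)=(N+1)\int_\U\frac{\sigma(w)^{N+\eps}f(w)}{(1-\bar wz)^{N+2}}\,dA(w),\qquad P_\lambda=T_\lambda^{\kappa_2}PT_\lambda^{\kappa_1}.
\]
The operator $P$ multiplies each Taylor coefficient by a constant. Hence $f\equiv_\lambda0$ implies $P_\lambda f\equiv_\lambda0$.

Let $W$ be either $1$ or $\min(1,m\sigma)^{2/p}$ with $m\ge1$. With $x=\sigma(z)/\sigma(w)$ we have
\[
W(z)|1-x^\eps|\lesssim|\eps|\,W(w)(x^{-\eta}+x^{\eta+2/p}).
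\]
For $\eps=0$ the integral defining $P$ reproduces $f$. Therefore
\[
W|Pf-\sigma^\eps f|\lesssim|\eps|\sum_{s\in\{-\eta,\,\eta+2/p\}}\sigma^s\,\K(\sigma^{\eps-s}Wf).
\]
Lemma \ref{kernel} with the exponents $\kappa_2+s>0$, and \eqref{star}, give
\begin{equation}\label{comm}
\|W(Pf-\sigma^\eps f)\|_{\kappa_2}\lesssim|\eps|\,\|Wf\|_{\kappa_1}.
\end{equation}
Next, $T_\lambda^{\kappa_2}(\sigma^\eps T_\lambda^{\kappa_1}f)=|k_\lambda|^\eps k_\lambda^{-\eps}\sigma^\eps f$, and $\big||k_\lambda|^\eps k_\lambda^{-\eps}-1\big|\le\pi|\eps|$. So, with $W_\lambda=\min(1,m_\lambda\,\sigma\circ\varphi_\lambda)^{2/p}$,
\begin{equation}\label{comm2}
\|P_\lambda f-\sigma^\eps f\|_{\kappa_2}\lesssim|\eps|\,\|f\|_{\kappa_1},\qquad\|W_\lambda(P_\lambda f-\sigma^\eps f)\|_{\kappa_2}\lesssim|\eps|\,\|W_\lambda f\|_{\kappa_1}.
\end{equation}
In particular $P$ and the $P_\lambda$ are uniformly bounded, and $[P_\lambda f]_{\kappa_2,\lambda}\lesssim[f]_{\kappa_1,\lambda}$.

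We have $W_\lambda\gtrsim1$ on $\Omega_\lambda(1)$, so Lemma \ref{local} gives $[g]_{\kappa_2,\lambda}\lesssim\|W_\lambda g\|_{\kappa_2}$. For $p<\infty$, Lemma \ref{geom}(b) gives $\sum W_\lambda^p\le\sum\min(1,2q_\lambda)^2\le C$. For $p=\infty$ we have $W_\lambda=1$. Thus \eqref{comm} with $W=1$ and \eqref{comm2} imply
\begin{equation}\label{key}
\big\|([Pf-P_\lambda f]_{\kappa_2,\lambda})_\lambda\big\|_{\ell^p}\lesssim|\eps|\,\|f\|_{\kappa_1}.
\end{equation}

Now take $\kappa_2=\kappa$. If $X$ is sampling for $\B_\kappa$, then
\[
\|f\|_{\kappa_1}\lesssim\|Pf\|_\kappa+|\eps|\,\|f\|_{\kappa_1}\lesssim[Pf]_{\kappa,X}+|\eps|\,\|f\|_{\kappa_1}\lesssim[f]_{\kappa_1,X}+|\eps|\,\|f\|_{\kappa_1}.
\]
For small $\eps$ the last term is absorbed. The upper sampling inequality is Lemma \ref{Carl}, or is trivial if $p=\infty$.

Suppose that $X$ is interpolating for $\B_\kappa$. The open mapping theorem applies to the complete space of those $f$ with $\|f\|_\kappa+[f]_{\kappa,X}<\infty$, so interpolation is possible with norm control. Let $g_\lambda\in\B_{\kappa_1}$ with $\|(\|g_\lambda\|_{\kappa_1})\|_{\ell^p}\le1$. Choose $F$ with $F\equiv_\lambda P_\lambda g_\lambda$ for all $\lambda$ and $\|F\|_\kappa\lesssim1$. Denote by $P'$, $P'_\lambda$ the operators obtained by exchanging $\kappa_1$ and $\kappa_2$. Then $f=P'F$ satisfies $\|f\|_{\kappa_1}\lesssim1$ and
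\[
f-g_\lambda\equiv_\lambda(P'F-P'_\lambda F)+(P'_\lambda P_\lambda g_\lambda-g_\lambda).
\]
By \eqref{key} and two applications of the first estimate in \eqref{comm2}, $\|([f-g_\lambda]_{\kappa_1,\lambda})\|_{\ell^p}\lesssim|\eps|$. For small $\eps$, iteration produces an exact solution.
\end{proof}

\subsection{Sampling}

Two points that are not separated should be counted only once, with the larger mass. The next lemma makes this precise by an argument in the spirit of Beurling's weak limits. Part (b) is needed only in Section 4.

\begin{lemma}\label{select}
Let $0<t,\eta<1$, $M>0$ and $0<a'<a$. There is $\delta>0$, depending only on these numbers, with the following property. If $n_\delta(0,t)\le M$, then $\Lambda_t=\{\lambda:q_\lambda(0)>t\}$ contains a finite $\delta$-separated set $Y$ such that to each $\lambda\in\Lambda_t$ corresponds some $\mu\in Y$ with

\textup{(a)} $|b_\mu-b_\lambda h|\le\eta$ on $\{|z|\le1-\eta\}$ for some $h$ in the unit ball of $H^\infty$;

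\textup{(b)} $D_\lambda(a)\cap\{|z|\le1-\eta\}\subset D_\mu(a')$.
\end{lemma}

\begin{proof}
Note that $q_\lambda(0)\le M$ on $\Lambda_t$. Choose the points of $Y$ successively. At each step consider the $\lambda\in\Lambda_t$ whose disk $\{|b_\lambda|<\delta\}$ misses the disks already chosen, and take one that maximizes $q_\lambda(0)$ up to an error $\delta$. This stops after at most $M/t$ steps. For $\lambda\in Y$ take $\mu=\lambda$. For $\lambda\notin Y$ let $\mu$ be the first point of $Y$ whose disk meets that of $\lambda$. Then $t<q_\lambda(0)\le q_\mu(0)+\delta$ and $t<q_\mu(0)\le M$.

It suffices to show that any sequence of such pairs $(\lambda,m_\lambda)$, $(\mu,m_\mu)$ with $\delta\to0$ has a subsequence along which (a) and (b) hold. The two disks have a common point, so $|\lambda-\mu|\to0$ by Lemma \ref{geom}(c). We may assume that $\lambda,\mu\to\zeta\in\overline\U$, and $\zeta\neq0$ because $|\mu|\ge e^{-M}$.

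If $|\zeta|<1$, the multiplicities are bounded. We may take them constant, and then $m_\lambda\le m_\mu$. Now (a) eventually holds with $h=\varphi_\zeta^{m_\mu-m_\lambda}$.

If $|\zeta|=1$, we may assume that $q_\mu(0)\to c>0$ and $q_\lambda(0)\to c'\le c$. Put $S^c(z)=\exp(-c\frac{\zeta+z}{\zeta-z})$. The identity
\[
\frac{|\mu|}\mu\varphi_\mu(z)=1-(1-|\mu|)\frac{1+\bar\mu z/|\mu|}{1-\bar\mu z}
\]
shows that, up to unimodular constants, $b_\mu\to S^c$ locally uniformly, and likewise $b_\lambda\to S^{c'}$. So (a) eventually holds with $h$ a unimodular multiple of $S^{c-c'}$.

In both cases $m_\mu\sigma(\mu)$ has a positive limit, which is at least the limit of $m_\lambda\sigma(\lambda)$. Since $D_\lambda(a)=\{w:a|w-\lambda|^2<m_\lambda\sigma(\lambda)\sigma(w)\}$ and $a'<a$, (b) eventually holds as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Samp}]
\emph{Necessary part.} For $p<\infty$, finite overlap follows from Lemma \ref{Carl}. By Proposition \ref{stab} it suffices to prove that sampling for $\B_\kappa$ implies $D^-(X)\ge\kappa$.

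Fix a small $t$. Let $\delta$ be given by Lemma \ref{select} with $M=\kappa\log(1/t)$ and with $\eta$ so small that $t^{-1/p}(\eta+\eta^\kappa)\le t^\kappa$. We claim that $n_\delta(z,t)\ge\kappa\log(1/t)-C$ for all $z$, with $C$ independent of $t$. By invariance let $z=0$. We may assume $n_\delta(0,t)\le M$. Take $Y$ from the lemma and put $f=\prod_{\mu\in Y}b_\mu$.

If $q_\lambda(0)>t$, part (a) of the lemma gives $g\equiv_\lambda f$ with $|g|\le2$ on $\U$ and $|g|\le\eta$ on $\{|z|\le1-\eta\}$. Hence $[f]_{\kappa,\lambda}\lesssim\eta+\eta^\kappa$. When $p<\infty$ there are $O(1/t)$ such points, so for every $p$ they contribute $O(t^\kappa)$ to $[f]_{\kappa,X}$.

If $q_\lambda(0)\le t$, then $\Omega_\lambda(1)\subset\{1-|z|\le Ct\}$. By Lemma \ref{local}, and finite overlap when $p<\infty$, these points contribute $\lesssim\|\one_{\{1-|z|\le Ct\}}\|_\kappa\lesssim t^\kappa$. Altogether
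\[
e^{-n_\delta(0,t)}\le|f(0)|\lesssim\|f\|_\kappa\lesssim[f]_{\kappa,X}\lesssim t^\kappa,
\]
which proves the claim.

\emph{Sufficient part.} We prove a pointwise inequality and integrate it, as is done for simple points in \cite{BO,L2}. Choose $\kappa<\kappa_1<\kappa_2<D^-(X)$ and $\eps>0$ with $(1-\eps)\kappa_2>\kappa_1$. First observe that
\begin{equation}\label{avg}
\big\|\,z\mapsto\|f\circ\varphi_z\|_{\kappa_1}\big\|_\kappa\lesssim\|f\|_\kappa.
\end{equation}
For $p=\infty$ this follows from $\sigma(\varphi_z(w))\ge\sigma(z)\sigma(w)/4$. For $p<\infty$ we have
\[
\|f\circ\varphi_z\|_{\kappa_1}^p=\int|f(w)|^p\sigma(\varphi_z(w))^{p\kappa_1+1}d\V(w),
\]
and $\int\sigma(\varphi_z(w))^{p\kappa_1+1}\sigma(z)^{p\kappa-1}dA(z)\lesssim\sigma(w)^{p\kappa+1}$ by \eqref{FR}. Fubini's theorem gives \eqref{avg}.

Let $0<\eta<1$, and let $C_\eps$ be the constant of Proposition \ref{Jensen} for $\B_{\kappa_1}$. Fix $t$ and then $\delta$ such that
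\[
C_\eps t^{(1-\eps)\kappa_2-\kappa_1}\le\eta,\qquad \inf_z n_\delta(z,t)>\kappa_2\log(1/t).
\]
For each $z$ there is a $\delta$-separated set $Y$ on which $q_\lambda(z)>t$ and for which $\sum_Yq_\lambda(z)>\kappa_2\log(1/t)$. Discarding points, we may assume $\#Y\le J:=1+\kappa_2t^{-1}\log(1/t)$.

The functions $B_\lambda=\prod_{\mu\in Y\setminus\{\lambda\}}b_\mu$ are bounded by $1$, and separation gives $\max_{\lambda\in Y}|B_\lambda|\ge\delta^J$ on $\U$. By the corona theorem with bounds \cite[Chapter VIII]{Gar}, there are $u_\lambda\in H^\infty$ with $\sum_Yu_\lambda B_\lambda=1$ and $\|u_\lambda\|_{H^\infty}\le C(\delta,J)$.

Given $f\in\B_\kappa$, choose for every $\lambda\in\Lambda$ a function $g_\lambda\equiv_\lambda f$ with $\|g_\lambda\|_\kappa\le2[f]_{\kappa,\lambda}$. Put $g=\sum_Yu_\lambda B_\lambda g_\lambda$. Then $f-g=\sum_Yu_\lambda B_\lambda(f-g_\lambda)$ is divisible by $\prod_Yb_\mu$. Proposition \ref{Jensen} gives $|f(z)-g(z)|\le\eta\|(f-g)\circ\varphi_z\|_{\kappa_1}$. Since also $|g(z)|\lesssim\|g\circ\varphi_z\|_{\kappa_1}$, we obtain
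\[
|f(z)|\le C\eta\|f\circ\varphi_z\|_{\kappa_1}+C'(\delta,J)\big\|(\|g_\lambda\circ\varphi_z\|_{\kappa_1})_{\lambda\in\Lambda}\big\|_{\ell^p},
\]
with $C$ independent of $\eta$. Taking the norm $\|\cdot\|_\kappa$ in $z$ and using \eqref{avg}, we get
\[
\|f\|_\kappa\le C\eta\|f\|_\kappa+C''(\delta,J)[f]_{\kappa,X}.
\]
For small $\eta$ this is the lower sampling inequality. The upper one is Lemma \ref{Carl}, or is trivial if $p=\infty$.
\end{proof}

\subsection{Interpolation}

\begin{proof}[Proof of Theorem \ref{Int}]
\emph{Sufficient part.} We follow the $\dbar$-scheme of Berndtsson and Ortega-Cerd\`a \cite{BO}, with a weight adapted to $D^+$. Let $D^+(X)<\kappa'<\kappa$ and
\[
I=\int_t^1\frac{x\,dx}{\sinh^2x}=\log\frac1t+O(1).
\]
Fix $t$ so small that $n^+(z,t)\le\kappa'I$ for all $z$. Let $\Psi\in C^1[0,\infty)$ vanish on $[0,t]$ and satisfy
\[
\Psi''(x)=-\frac{x}{I\sinh^2x}\,\one_{(t,1)}(x).
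\]
Then $-x\le\Psi(x)\le0$, and $\Psi(x)+x$ is constant for $x\ge1$. Put $\psi=\sum_\lambda\Psi(q_\lambda)\le0$. By Lemma \ref{geom}(a) and (b) the sum is locally finite and $\Lambda$ is discrete. Off $\Lambda$ each $q_\lambda$ is harmonic, so \eqref{grad} gives, almost everywhere,
\[
0\ge\sigma^2\Delta\psi=\sum_\lambda\Psi''(q_\lambda)\,\sigma^2|\nabla q_\lambda|^2\ge-\frac{4n^+(\cdot,t)}I\ge-4\kappa'.
\]
Let $\Phi$ be a holomorphic function with zero divisor exactly $X$. Near $\lambda$ we have $\Psi(q_\lambda)=\log|b_\lambda|+\text{const}$. Hence
\[
v=\kappa'\log\frac1\sigma+\psi-\log|\Phi|
\]
extends to a $C^1$ function on $\U$ with $0\le\sigma^2\Delta v\le4\kappa'$.

Choose $L$ such that the disks $\Omega_\lambda(L)$ are disjoint. Given data $g_\lambda$ with $\|(\|g_\lambda\|_\kappa)\|_{\ell^p}\le1$, put $F=\sum_\lambda\chi(q_\lambda-L)g_\lambda$. Then $\|F\|_\kappa\le1$, and $F=g_\lambda$ near $\lambda$. On the support of $\dbar F$ every $q_\mu$ is at most $L+2$, and at most $C/t$ of them exceed $t$. So $\psi\ge-C'$ there. Since $e^{-v}=\sigma^{\kappa'}e^{-\psi}|\Phi|$, it follows from \eqref{star} that
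\[
\big\|(\sigma e^{-v}\dbar F/\Phi)^*\big\|_{\kappa-\kappa'}\lesssim\big\|\sup_\lambda g_\lambda^*\big\|_\kappa\lesssim1.
\]
Lemma \ref{dbar}, with the exponent $\kappa-\kappa'>0$, provides $u$ with $\dbar u=\dbar F/\Phi$ and
\[
\|\Phi u\|_\kappa\le\|e^{-v}u\|_{\kappa-\kappa'}\lesssim1.
\]
Thus $f=F-\Phi u\in\B_\kappa$. As $u$ is holomorphic near each $\lambda$, we have $f\equiv_\lambda g_\lambda$.

\emph{Necessary part.} As noted in the proof of Proposition \ref{stab}, interpolation is possible with norm control. The constant is M\"obius invariant.

Suppose that $\lambda\ne\mu$ and that $|b_\lambda|,|b_\mu|<\delta\le e^{-1}$ at some point, which we move to $0$. Take $f\equiv_\lambda1$ and $f\equiv_\mu0$ with $\|f\|_\kappa\lesssim1$. By \eqref{one}, $1\le|f(0)|+|1-f(0)|\lesssim\delta^{1/2}$. So $\delta$ is bounded below and $X$ is separated. In particular $X$ has finite overlap, and by Proposition \ref{stab} it suffices to show that interpolation for $\B_\kappa$ implies $D^+(X)\le\kappa$.

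We use the usual device for adding a point, as in \cite{L3}. For each $\lambda$ with $q_\lambda(0)\le1$ let
\[
g_\lambda(z)=\frac{1-b_\lambda(z)/b_\lambda(0)}z,
\]
and let $g_\lambda=0$ for the other points. Then $|g_\lambda|\le1+e$, so Lemma \ref{local} and finite overlap give $\|([g_\lambda]_{\kappa,\lambda})\|_{\ell^p}\lesssim1$. Take $h\equiv_\lambda g_\lambda$ for all $\lambda$, with $\|h\|_\kappa\lesssim1$. The function $f=1-zh$ satisfies $f(0)=1$, $\|f\|_\kappa\lesssim1$, and $f\equiv_\lambda0$ whenever $q_\lambda(0)\le1$. Proposition \ref{Jensen} gives
\[
(1-\eps)\,n^+(0,t)\le\kappa\log(1/t)+C_\eps.
\]
By invariance the same estimate holds at every point. Letting $t\to0$ and then $\eps\to0$, we get $D^+(X)\le\kappa$.
\end{proof}

\section{The critical disks}

Put $d\omega=\log(1/|w|)\,d\V(w)$ and $G_\tau=\{w:1-|w|>\tau\}$, so that $\omega(G_\tau)=\frac12\log(1/\tau)+O(1)$. By superharmonicity, a hyperbolic disk $B$ with center $\mu$ satisfies $\omega(B)\le\V(B)\log(1/|\mu|)$, with equality if $0\notin B$. Since $\V(D_\mu(a))=m_\mu/a$,
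\begin{equation}\label{mass}
\omega(D_\mu(a))\le q_\mu(0)/a,\qquad\text{with equality if }0\notin D_\mu(a).
\end{equation}
The strict inequalities needed for Theorem \ref{Crit} come from the fact that disks cannot tile.

\begin{lemma}\label{tile}
There are $c\in(0,1)$ and $C>0$, depending only on $\kappa$, with the following property. Let $0<a\le2\kappa$, let $Y\subset\Lambda$ be finite, and put $n=\sum_Yq_\mu(0)$ and $\cN=\sum_Y\one_{D_\mu(a)}$. Then for $0<\tau<e^{-3}$,
\[
\int_{G_\tau}|\cN-1|\,d\omega\ge c\Big(\frac12\log\frac1\tau-\frac n{ea}\Big)-C.
\]
\end{lemma}

\begin{proof}
We first claim that $\int_{B(w,1)}|\cN-1|\,d\V\ge c_0(\kappa)>0$ whenever $w$ lies on the boundary of one of the disks. If not, there are configurations with $w=0$ for which these integrals tend to $0$. The radii are bounded below, so each disk meeting $B(0,1/2)$ covers a fixed area of $B(0,1)$. The number of such disks is therefore bounded. A subsequence converges to finitely many Euclidean disks whose indicators add up to $1$ almost everywhere on $B(0,1/2)$, and one of them has $0$ on its boundary. An arc of this boundary must then be shared with a disk lying on the opposite side, which is impossible.

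Let $Z$ be the set of $w$ such that $B(w,1)$ lies in one of the disks. If $w\notin Z$, then $B(w,1)$ either misses all the disks or meets one of their boundaries. In both cases $\int_{B(w,2)}|\cN-1|\,d\V\gtrsim1$. Decreasing a hyperbolic radius by $1$ divides the $\V$-measure by at least $e$, so $\omega(Z)\le n/(ea)$.

Integrate the lower bound against $\omega$ over $w\in G_{e^2\tau}\setminus(Z\cup B(0,3))$. For these $w$ we have $B(w,2)\subset G_\tau$, and $\log(1/|w|)\lesssim\log(1/|w'|)$ for $w'\in B(w,2)$. Fubini's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Crit}]
Put $a=2\kappa$. The estimates below are M\"obius invariant, so it is enough to work at the origin.

(a) Let $K$ be the exceptional compact set. Its images under automorphisms have uniformly bounded $\omega$-measure. Fix $a'<a$ and a small $t$. By \eqref{incl} and Lemma \ref{geom}(a), there is $\tau=C_at$ such that $D_\lambda(a)$ misses $G_\tau$ whenever $q_\lambda(0)\le t$.

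Apply Lemma \ref{select} with $M=a\log(1/t)$ and $\eta=\tau$. Either $n_\delta(0,t)>M$, or there is a finite set $Y$, with $n=\sum_Yq_\mu(0)\le n_\delta(0,t)$, such that the disks $D_\mu(a')$, $\mu\in Y$, cover $G_\tau\setminus K$. In the second case \eqref{mass} gives, for these disks,
\[
\int_{G_\tau}|\cN-1|\,d\omega\le\int_{G_\tau}(\cN-1)\,d\omega+2\omega(K)\le\frac n{a'}-\frac12\log\frac1\tau+C.
\]
Comparing with Lemma \ref{tile}, and letting $t\to0$ and then $a'\to a$, we obtain
\[
D^-(X)\ge\kappa\,\frac{1+c}{1+c/e}>\kappa.
\]
The remaining assertions follow from Theorem \ref{Samp}(b).

(b) By \eqref{incl}, $X$ is separated. Let $Y$ be the finite set of those $\lambda$ with $t<q_\lambda(0)\le1$ and $0\notin D_\lambda(a)$. Then $n=\sum_Yq_\lambda(0)\ge n^+(0,t)-1$. Take $\tau=t/\log(1/t)$. Since $\one_{D_\lambda(a)}\lesssim q_\lambda^{2/3}$, \eqref{mean} gives, for $\lambda\in Y$,
\[
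\omega(D_\lambda(a)\setminus G_\tau)\lesssim q_\lambda(0)^{2/3}\tau^{1/3}\le q_\lambda(0)(\tau/t)^{1/3}.
\]
As $\cN\le1$, the equality in \eqref{mass} yields
\[
\int_{G_\tau}|\cN-1|\,d\omega\le\frac12\log\frac1\tau-(1-o(1))\frac na+C,\qquad t\to0.
\]
Comparing with Lemma \ref{tile}, we get $D^+(X)\le\kappa(1-c)/(1-c/e)<\kappa$. Theorem \ref{Int} now applies.
\end{proof}

\begin{example}\label{ex}
\emph{A sampling divisor need not contain a separated sampling divisor.} Take pairs $\lambda_j,\lambda_j'$ with common multiplicity $m_j\to\infty$, whose hyperbolic distance equals the radius $R_j$ of their critical disks. Place the pairs so that the critical disks of different pairs are disjoint. Let $r$ be the hyperbolic radius of the critical disk of a simple point. In the complement of the disks above, add a maximal family of simple points at mutual distances at least $r$. The critical disks of the resulting divisor $X$ cover $\U$ with finite overlap, so $X$ is sampling by Theorem \ref{Crit}.

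By Lemma \ref{geom}(a), a separated subdivisor $X'$ must omit one point of each pair for all large $j$, say $\lambda_j'$. Let $z_j$ be the point at distance $R_j/2$ beyond $\lambda_j'$ on the geodesic from $\lambda_j$. Its distance to the critical disks of $X'$ is at least $R_j/2-r$. By Lemma \ref{geom}(a) again, the supremum of $q_\lambda(z_j)$ over $X'$ tends to $0$. Hence $D^-(X')=0$, and $X'$ is not sampling.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACHK} D. Aadi, C. Cruz, A. Hartmann, K. Kellay, \emph{Multiple sampling and interpolation in Bergman spaces}, J. Funct. Anal. 284 (2023), no. 9, 109865. Statements are numbered as in arXiv:2202.07263.

\bibitem{BO} B. Berndtsson, J. Ortega-Cerd\`a, \emph{On interpolation and sampling in Hilbert spaces of analytic functions}, J. Reine Angew. Math. 464 (1995), 109--128.

\bibitem{BHKM} A. Borichev, A. Hartmann, K. Kellay, X. Massaneda, \emph{Geometric conditions for multiple sampling and interpolation in the Fock space}, Adv. Math. 304 (2017), 1262--1295.

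\bibitem{BS} S. Brekke, K. Seip, \emph{Density theorems for sampling and interpolation in the Bargmann--Fock space III}, Math. Scand. 73 (1993), 112--126.

\bibitem{CMO} C. A. Cruz, X. Massaneda, J. Ortega-Cerd\`a, \emph{Multiple sampling and interpolation in a space of polynomials}, J. Fourier Anal. Appl. (2026); arXiv:2405.19945.

\bibitem{DS} P. Duren, A. Schuster, \emph{Bergman Spaces}, American Mathematical Society, 2004.

\bibitem{Gar} J. B. Garnett, \emph{Bounded Analytic Functions}, revised first edition, Springer, 2007.

\bibitem{HKZ} H. Hedenmalm, B. Korenblum, K. Zhu, \emph{Theory of Bergman Spaces}, Springer, 2000.

\bibitem{JMT} M. Jevti\'c, X. Massaneda, P. J. Thomas, \emph{Interpolating sequences for weighted Bergman spaces of the ball}, Michigan Math. J. 43 (1996), 495--517.

\bibitem{KS} M. Krosky, A. Schuster, \emph{Multiple interpolation and extremal functions in the Bergman spaces}, J. Anal. Math. 85 (2001), 141--156.

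\bibitem{L1} D. H. Luecking, \emph{Zero sequences for Bergman spaces}, Complex Variables Theory Appl. 30 (1996), 345--362.

\bibitem{L2} D. H. Luecking, \emph{Sampling measures for Bergman spaces on the unit disk}, Math. Ann. 316 (2000), 659--679.

\bibitem{L3} D. H. Luecking, \emph{Interpolating sequences for the Bergman space and the $\bar\partial$-equation in weighted $L^p$}, arXiv:math/0311360.

\bibitem{L4} D. H. Luecking, \emph{Interpolation schemes in weighted Bergman spaces}, arXiv:1412.0716.

\bibitem{OC} J. Ortega-Cerd\`a, \emph{Multipliers and weighted $\bar\partial$-estimates}, Rev. Mat. Iberoamericana 18 (2002), 355--377.

\bibitem{Sei} K. Seip, \emph{Beurling type density theorems in the unit disk}, Invent. Math. 113 (1993), 21--39.

\bibitem{V} V. I. Vasyunin, \emph{Unconditionally convergent spectral decompositions and interpolation problems}, Trudy Mat. Inst. Steklov. 130 (1978), 5--49.

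\end{thebibliography}

\end{document}
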